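\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\sT}{\mathscr T}
\newcommand{\eps}{\varepsilon}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\dGP}{d_{\mathrm{GP}}}
\newcommand{\dGH}{d_{\mathrm{GH}}}
\newcommand{\dGTV}{d_{\mathrm{GTV}}}

\numberwithin{equation}{section}

\title{A short proof of convergence and mixing for the tree-valued
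  process along a recombining genome}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{\emph{AMS subject classification.} {\tt 92D15} (Primary)
  {\tt 60G09, 60G10} (Secondary).}
\footnotetext{\emph{Keywords and phrases.} Ancestral recombination
  graph, exchangeable partition, metric measure space, finite variation}}

\begin{abstract}
  The ancestral recombination graph of $N$ individuals assigns a
  genealogical tree to each locus of a continuous genome.
  Depperschmidt, Pardoux and Pfaffelhuber showed that this tree-valued
  process converges in law as $N\to\infty$, and that the limit has paths
  of finite variation and is mixing. We give a short proof of these
  results. It rests on a single ultrametric, the largest genealogical
  distance between two individuals over all loci. Kingman's paintbox
  theorem, applied to this ultrametric, constructs the limit at all loci
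  at once. No tightness argument is needed, and the convergence is almost
  sure and uniform along the genome.
\end{abstract}

\section{Introduction}
In a large neutral population, the genealogy of a sample at one locus is
described by the coalescent of \citet{Kingman1982}. Recombination allows
different loci of one individual to have different ancestors, so that
ancestral lines can split as well as merge. The resulting object is the
\emph{ancestral recombination graph} (ARG) of \citet{Hudson1983} and
\citet{GM1997}. It contains a coalescent tree $\sT^N_u$ for every locus
$u$ of the genome $\G$, where $N$ is the sample size.

\citet*{DPP2015}, cited as DPP below, regarded these trees as metric
measure spaces in the sense of \citet{GPW2009}. Their main theorem says
that $(\sT^N_u)_{u\in\G}$ converges in law in Skorohod space, identifies
the limit, and asserts that its paths have finite variation for three
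distances. Their second theorem bounds correlations between distant loci.
The convergence proof of DPP, the only one we know of, starts from the
construction of the ARG along the genome by \citet{WH1999}. It introduces
an auxiliary distance, shows that increments to the left and right of a
locus are conditionally independent for this distance, and applies a
moment criterion for tightness.

The aim of this note is to replace these steps by one observation. Let
$r_u(i,j)$ be the genealogical distance of individuals $i,j\in\N$ at
locus $u$, and put
\[
  r_*(i,j)\coloneqq\max_{u\in\G}r_u(i,j).
\]
This is an exchangeable ultrametric. It has no isolated points, because
two very close relatives at one locus are unlikely to recombine before
they coalesce. By the paintbox theorem, the uniform distributions on
$\{1,\dots,N\}$ therefore converge in the completion of $(\N,r_*)$. Since
$r_u\le r_*$, the trees then converge at every locus, uniformly in $u$.
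We prove both theorems of DPP in full (Theorems~\ref{T1} and~\ref{T2}),
without using any result of that paper.

Several ideas come from earlier work. Completing $\N$ and equipping it
with limiting block frequencies is the construction of \citet{Evans2000}
for Kingman's coalescent. For general exchangeable ultrametrics see
\citet{Gufler2018a}, and also \citet{Vershik2002}. Closest in spirit is
the pathwise construction of genealogies evolving in time by
\citet{Gufler2018b}. There the metric space is fixed, and a family of
measures has to be controlled uniformly in time. Here only one measure is
needed, and the metric varies. From DPP we keep the sampling computation
in Section~\ref{S:fdd}, the idea of gluing two trees along the leaves not
affected by recombination, and the coupling with independent coalescents
in Section~\ref{S:coupling}. A related coupling appears in
\citet{JFS2015}.

\begin{remark}[Notation]
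  We write $[N]=\{1,\dots,N\}$ and $\mu_N=\frac1N\sum_{i=1}^N\delta_i$.
  In a metric space, $F^\eps$ is the open $\eps$-neighborhood of $F$. The
  Prohorov distance $\dP(\mu,\nu)$ is the infimum of all $\eps>0$ with
  $\mu(F)\le\nu(F^\eps)+\eps$ for all closed $F$. Over a complete
  separable space, $\dP$ is complete and metrizes weak convergence
  $\Rightarrow$ \citep[Chapter~3]{EK1986}. The Skorohod space of
  c\`adl\`ag paths from $\G$ to $E$ is $\mathcal D_E(\G)$. The
  \emph{variation} of a path $f$ on $[a,b]$ for a distance $d$ is the
  supremum of $\sum_k d(f(u_{k-1}),f(u_k))$ over all subdivisions
  $a=u_0<\dots<u_m=b$.
\end{remark}

\section{Genealogies under recombination}

\subsection{The graph and its trees}
Fix a genome $\G=[a,b]$ with $a<b$ and a recombination rate $\rho>0$. Put
$\lambda\coloneqq\rho(b-a)$.

\begin{definition}[$N$-ARG]
  The graph $\cA^N$ records the following particle system, started from
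  $N$ \emph{leaves} labeled by $[N]$. Each pair of particles coalesces at
  rate~$1$. Each particle splits at rate $\lambda$ into a left and a
  right particle, and the split $x$ receives an independent uniform
  \emph{mark} $w(x)\in\G$. The system is stopped when one particle
  remains.
\end{definition}

The number of particles has linear birth rates and quadratic death rates.
So almost surely the graph is finite, and its marks are distinct and lie
in $(a,b)$.

\begin{definition}[Lineages and trees]
  The \emph{lineage} of leaf $i$ at locus $u$ is the path in $\cA^N$ that
  starts from $i$ and, at a split $x$, turns left if $u<w(x)$ and right
  if $u\ge w(x)$. The tree $\cT^N_u$ is the union of the $N$ lineages at
  $u$, up to the time when all of them have merged. We let $r_u(i,j)$ be
  twice the time at which the lineages of $i$ and $j$ at $u$ merge.
\end{definition}

Each $r_u$ is an ultrametric, and $u\mapsto\cT^N_u$ is a right-continuous
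step function. (DPP turn left when $u=w(x)$. Our convention gives the
c\`adl\`ag version of their process.)

\subsection{Metric measure spaces}
An \emph{mm-space} $(X,r,\mu)$ is a complete separable metric space with a
Borel probability measure of full support. Let $\M$ be the set of
mm-spaces up to measure-preserving isometry, and let $\sT^N_u\in\M$ be the
class of $([N],r_u,\mu_N)$.

\begin{definition}[Distances and polynomials]
  \leavevmode
  \begin{enumerate}
  \item Embed two mm-spaces isometrically in a common complete separable
    metric space. Consider the Hausdorff distance of the images, and the
    Prohorov distance and total variation distance
    $\sup_A|\nu(A)-\nu'(A)|$ of the image measures $\nu,\nu'$. The infima
    of these over all embeddings are $\dGH$, $\dGP$ and $\dGTV$,
    respectively. Note that $\dGP\le\dGTV$.
  \item For bounded measurable $\phi:\R_+^{\binom n2}\to\R$, the
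    \emph{polynomial} $\Phi^{n,\phi}:\M\to\R$ is
    \[
      \Phi^{n,\phi}(X,r,\mu)=\int\phi\bigl((r(x_p,x_q))_{p<q}\bigr)\,
      \mu(dx_1)\cdots\mu(dx_n).
    \]
    The polynomials with continuous $\phi$ form the set $\Pi^0$.
  \end{enumerate}
\end{definition}

The space $(\M,\dGP)$ is complete and separable, and its topology is the
one generated by $\Pi^0$ \citep[Proposition~5.6 and Theorem~5]{GPW2009}.

\section{Main results}

\begin{theorem}[Convergence]\label{T1}
  The processes $\sT^N=(\sT^N_u)_{u\in\G}$ can be defined on one
  probability space, together with a process $\sT$ with paths in
  $\mathcal D_\M(\G)$, such that the following hold.
  \begin{enumerate}
  \item Almost surely, $\sup_{u\in\G}\dGP(\sT^N_u,\sT_u)\to0$. In
    particular, $\sT^N\Rightarrow\sT$ in $\mathcal D_\M(\G)$.
  \item Let $u_1,\dots,u_j\in\G$ and $\Phi_i=\Phi^{n_i,\phi_i}\in\Pi^0$
    for $i=1,\dots,j$. Partition $[n]$, where $n=n_1+\dots+n_j$, into
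    sets $\cB_i$ of sizes $n_i$, and let
    $R_i=(r_{u_i}(p,q))_{p<q\in\cB_i}$ be read off from one $n$-ARG. Then
    \begin{equation}\label{eq:moments}
      \E[\Phi_1(\sT_{u_1})\cdots\Phi_j(\sT_{u_j})]
      =\E[\phi_1(R_1)\cdots\phi_j(R_j)].
    \end{equation}
    These identities determine the law of $\sT$.
  \item Almost surely, the path of $\sT$ has finite variation for each of
    $\dGP$, $\dGTV$ and $\dGH$.
  \end{enumerate}
\end{theorem}

The particles occupied by the lineages in \eqref{eq:moments} coalesce in
pairs at rate~$1$, and each splits with mark in $dw$ at rate $\rho\,dw$.
Marks outside $[\min u_i,\max u_i]$ separate none of these lineages. So
the right side of \eqref{eq:moments} does not change if $\G$ is enlarged
or all loci are shifted. By Kolmogorov's theorem, $\sT$ extends to a
stationary process indexed by~$\R$.

\begin{theorem}[Mixing]\label{T2}
  For all polynomials $\Psi=\Phi^{n,\psi}$, $\Phi=\Phi^{n,\phi}$ and all
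  $u>0$,
  \[
    \bigl|\E[\Psi(\sT_0)\Phi(\sT_u)]-\E[\Psi(\sT_0)]\,\E[\Phi(\sT_u)]\bigr|
    \le\frac{4n(n-1)^2}{\rho^2u^2}\,\|\psi\|_\infty\|\phi\|_\infty .
  \]
\end{theorem}

\begin{remark}[Comparison with DPP]
  These statements contain Theorems~1 and~2 of DPP. There the convergence
  is in law, and the constant in the mixing bound is of order $n^4$.
\end{remark}

\section{Preliminaries}

\subsection{Two properties of the ARG}
An \emph{$N$-coalescent} is the tree formed by $N$ lines when each pair
merges at rate~$1$. The times $S_2,\dots,S_N$ that it spends with
$2,\dots,N$ lines are independent, and $S_k$ is exponential with rate
$\binom k2$. The graph \emph{spanned} by $\cB\subseteq[N]$ consists of all
particles of $\cA^N$ that can be reached from $\cB$, up to the first time
when there is only one such particle.

\begin{lemma}[Subsamples and single loci]\label{l:basic}
  \leavevmode
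  \begin{enumerate}
  \item The graph spanned by $n$ given distinct leaves, numbered in any
    given order, is an $n$-ARG.
  \item For fixed $u$, the tree $\cT^N_u$ is an $N$-coalescent. Given
    this tree, the splits on it and their marks form a Poisson process on
    $\cT^N_u\times\G$ with intensity $\rho\,dy\,dw$, where $dy$ is length
    measure.
  \end{enumerate}
\end{lemma}

\begin{proof}
  In both cases we follow some of the particles. Whatever the others do,
  each followed pair coalesces at rate~$1$, and each followed particle
  splits with mark in $dw$ at rate $\rho\,dw$. A coalescence with a
  particle that is not followed has no visible effect. In the first case
  we follow both particles after a split, which gives the dynamics of an
  ARG. In the second case we follow exactly one, so the splits only leave
  marked points on the lines of a coalescent.
\end{proof}

By part~1 and Kolmogorov's theorem, we may and do assume that $\cA^N$ is
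the graph spanned by $[N]$ in $\cA^{N+1}$, for every $N$. Then $r_u(i,j)$
is defined for all $i,j\in\N$ and $u\in\G$, and the law of this array is
invariant under permutations of $\N$.

\subsection{Jumps along the genome}\label{S:jumps}
Let $x$ be a split of $\cA^N$ with mark $w$, and let $P(x)\subseteq[N]$ be
the set of leaves whose lineage at $w$ passes through $x$. Going from
locus $w-$ to $w$ changes only the turn taken at $x$. Hence $P(x)$ is the
same at both loci, the lineages of leaves outside $P(x)$ do not change,
and those of leaves in $P(x)$ have merged before they change. Therefore
\begin{equation}\label{eq:jump}
  r_{w-}(i,j)=r_w(i,j)\quad\text{unless exactly one of $i,j$ lies in }P(x).
\end{equation}
Call $x$ \emph{effective} if $\emptyset\ne P(x)\ne[N]$. This is equivalent
to $x\in\cT^N_w$, and also to $x\in\cT^N_{w-}$.

\begin{lemma}[Sums over effective splits]\label{l:sum}
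  Let $f\ge0$ be a measurable function of a tree and a point on it. Then
  \[
    \E\Bigl[\sum_{x\text{ effective}}f(\cT^N_{w(x)},x)\Bigr]
    \le\lambda\,\E\Bigl[\int_{\cT^N_a}f(\cT^N_a,y)\,dy\Bigr],
  \]
  and the same holds with $w(x)-$ in place of $w(x)$.
\end{lemma}

\begin{proof}
  Cut $(a,b]$ into $m$ equal cells $(u_{k-1},u_k]$. Let $\Sigma_m$ be the
  sum of $f(\cT^N_{u_k},x)$ over all $k$ and all splits
  $x\in\cT^N_{u_k}$ with mark in the $k$th cell. By
  Lemma~\ref{l:basic}.2, $\E[\Sigma_m]$ equals the right side. For large
  $m$ no cell contains two marks, and then $\Sigma_m$ is the sum on the
  left. Apply Fatou's lemma. For $w(x)-$, use $\cT^N_{u_{k-1}}$ in place
  of $\cT^N_{u_k}$.
\end{proof}

To turn \eqref{eq:jump} into bounds on distances we use a standard
construction.

\begin{lemma}[Gluing]\label{l:glue}
  Let $r,r'$ be separable pseudo-metrics on a set $X$ that agree on
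  $F\times F$, where $\emptyset\ne F\subseteq X$. Then there are
  distance-preserving maps from $(X,r)$ and $(X,r')$ into one complete
  separable metric space that coincide on $F$.
\end{lemma}

\begin{proof}
  Take two copies of $X$, carrying $r$ and $r'$. Let the distance from
  $x$ in the first copy to $y$ in the second be
  $\inf_{z\in F}(r(x,z)+r'(z,y))$. The triangle inequality holds because
  $r=r'$ on $F\times F$. Identify points at distance zero and complete.
\end{proof}

\section{Proof of Theorem~\ref{T1}}
We prove the three parts in order. The first uses the paintbox theorem of
\citet{Kingman1978,Kingman1982} in the following form; see
\citet[Section~2.3.2]{Bertoin2006}.
\begin{quote}
  \emph{Suppose that an exchangeable random partition of $\N$ almost
  surely has no singleton block. Then, almost surely,
  $\lim_N\mu_N(B)$ exists and is positive for every block $B$, and these
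  limits sum to one.}
\end{quote}

\subsection{Uniform convergence}
Let $r_*(i,j)=\max_{u\in\G}r_u(i,j)$, a maximum of finitely many values.
A maximum of ultrametrics is an ultrametric. Let $(X,r_*)$ be the
completion of $(\N,r_*)$.

\begin{proposition}[One measure for all loci]\label{P:mu}
  Almost surely, $\mu_N$ converges weakly on $(X,r_*)$ to a probability
  measure $\mu$ of full support.
\end{proposition}

\begin{proof}
  For $\eps>0$, the relation $r_*(i,j)\le\eps$ defines an exchangeable
  partition $\pi_\eps$ of $\N$. We first show that it has no singletons.

  Let $J$ be the smallest leaf of $\cT^N_a$ among those nearest to
  leaf~$1$, and let $e_N=r_a(1,J)$. Then $e_N$ is twice the length of the
  branch that starts at leaf~$1$. The whole tree has mean length
  $\sum_{k=2}^Nk\,\E[S_k]\le2(1+\log N)$, so exchangeability gives
  $\E[e_N]\le4(1+\log N)/N$. Given the tree, the path from $1$ to $J$
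  carries a split with probability at most $\lambda e_N$, by
  Lemma~\ref{l:basic}.2. If it carries none, the lineages of $1$ and $J$
  follow this path at every locus, and $r_*(1,J)=e_N$. Thus
  \[
    \P(\{1\}\in\pi_\eps)\le\P(e_N>\eps)+\lambda\,\E[e_N]
    \xrightarrow{N\to\infty}0 .
  \]
  By exchangeability, $\pi_\eps$ has no singletons almost surely.

  Work on the event where the conclusion of the paintbox theorem holds
  for all rational $\eps>0$. By Scheff\'e's lemma,
  $\Delta_{N,M}\coloneqq\sum_{B\in\pi_\eps}|\mu_N(B)-\mu_M(B)|\to0$ as
  $N,M\to\infty$. A block that meets a closed set $F\subseteq X$ lies in
  $F^{2\eps}$, so $\mu_N(F)\le\mu_M(F^{2\eps})+\Delta_{N,M}$. As $\eps$
  is arbitrary, $(\mu_N)$ is Cauchy for $\dP$ and has a weak limit $\mu$.
  Every nonempty open set contains the closure $\overline B$ of a block
  of some $\pi_\eps$, and $\mu(\overline B)\ge\lim_N\mu_N(B)>0$.
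\end{proof}

Since $r_u\le r_*$, each $r_u$ extends to a continuous pseudo-metric on
$X$. Let $X_u$ be obtained from $(X,r_u)$ by identifying points at
distance zero and completing. The natural map $(X,r_*)\to X_u$ is
$1$-Lipschitz and has dense image, so the image of $\mu$ has full support.
We \emph{define} $\sT_u\in\M$ as the class of $X_u$ with this measure. A
$1$-Lipschitz map does not increase Prohorov distances, and $([N],r_u)$ is
a subspace of $X_u$. Hence
\[
  \sup_{u\in\G}\dGP(\sT^N_u,\sT_u)\le\dP(\mu_N,\mu)
  \xrightarrow{N\to\infty}0\quad\text{almost surely},
\]
where $\dP$ is taken over $(X,r_*)$. A uniform limit of c\`adl\`ag paths
in a complete space is c\`adl\`ag, and uniform convergence implies
Skorohod convergence. So $\sT$ is a random element of
$\mathcal D_\M(\G)$, and part~1 is proved.

\subsection{Finite-dimensional distributions}\label{S:fdd}
By the definition of a polynomial,
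\[
  \prod_{i=1}^j\Phi_i(\sT^N_{u_i})=\frac1{N^n}\sum_{k_1,\dots,k_n\in[N]}\;
  \prod_{i=1}^j\phi_i\bigl((r_{u_i}(k_p,k_q))_{p<q\in\cB_i}\bigr).
\]
By Lemma~\ref{l:basic}.1, each term with distinct $k_1,\dots,k_n$ has the
right side of \eqref{eq:moments} as its mean. The other terms are bounded
and make up a fraction at most $n^2/N$ of all terms. Part~1 and bounded
convergence give \eqref{eq:moments}.

The set $\Pi^0$ contains the constants and is closed under products. It
generates the topology of the separable metric space $\M$, and hence its
Borel $\sigma$-algebra. By the monotone class theorem, \eqref{eq:moments}
determines the finite-dimensional distributions of $\sT$, and so its law
on $\mathcal D_\M(\G)$. This proves part~2.

\subsection{Finite variation}
Neither $\dGTV$ nor $\dGH$ is continuous on $(\M,\dGP)$. We therefore
work with the spaces $X_u$ themselves, and obtain bounds that hold for all
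subdivisions of $\G$ simultaneously.

\paragraph{The distances $\dGTV$ and $\dGP$.}
Let $W(i,j)$ be the set of marks of those splits $x$ for which exactly one
of $i,j$ lies in $P(x)$, with $W(i,i)=\emptyset$. For $i\ne j$ these are
the effective splits of the $2$-ARG spanned by $\{i,j\}$. So $W(i,j)$ does
not depend on $N$, and Lemma~\ref{l:sum} with $N=2$ and $f=1$ gives
$\E[\#W(i,j)]\le2\lambda$. By definition,
$W(i,j)\subseteq W(1,i)\cup W(1,j)$.

For $u<v$, let $F$ be the closure in $(X,r_*)$ of
$\{i\in\N:W(1,i)\cap(u,v]=\emptyset\}$. It contains~$1$. By the last
inclusion, \eqref{eq:jump} and continuity, $r_u=r_v$ on $F\times F$. Glue
$X_u$ and $X_v$ along $F$ by Lemma~\ref{l:glue}. The two images of $\mu$
are then at total variation distance at most $\mu(X\setminus F)$. As
$X\setminus F$ is open,
\[
  \dGTV(\sT_u,\sT_v)\le\liminf_{N\to\infty}\mu_N(X\setminus F)
  \le\liminf_{N\to\infty}\frac1N\sum_{i=1}^N\#\bigl(W(1,i)\cap(u,v]\bigr).
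\]
Summing over any subdivision, we see that the variation of $\sT$ for
$\dGTV$ is at most $\liminf_N\frac1N\sum_{i=1}^N\#W(1,i)$. By Fatou's
lemma this has mean at most $2\lambda$. The same bound holds for
$\dGP\le\dGTV$.

\paragraph{The distance $\dGH$.}
We bound the variation for finite $N$ and then pass to the limit.

\begin{lemma}[Variation for finite samples]\label{l:GH}
  The variation $V_N$ of $\sT^N$ for $\dGH$ satisfies
  $\E[V_N]\le128\lambda$.
\end{lemma}

\begin{proof}
  For a point $y$ on a branch of a tree $\cT$, let $h(\cT,y)$ be the time
  of the merger at which this branch ends. Let $x$ be an effective split
  with mark $w$, and let $F=[N]\setminus P(x)$. If $\cT$ is either of
  $\cT^N_{w-}$ and $\cT^N_w$, then $P(x)$ is the set of leaves below $x$
  in $\cT$, so each of them has distance $2h(\cT,x)$ from $F$. By
  \eqref{eq:jump} we can glue along $F$, which gives
  \[
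    \dGH(\sT^N_{w-},\sT^N_w)\le2h(\cT^N_{w-},x)+2h(\cT^N_w,x).
  \]
  Other splits cause no jump, and $V_N$ is the sum of the jump sizes. So
  Lemma~\ref{l:sum} yields
  $\E[V_N]\le4\lambda\,\E[\int h(\cT^N_a,y)\,dy]$.

  The mergers of $\cT^N_a$ occur at the times $H_k=S_k+\dots+S_N$,
  $2\le k\le N$. Two branches end at time $H_k$, each of length at most
  $H_k$, so the integral is at most $2\sum_kH_k^2$. Finally,
  $\operatorname{Var}H_k=\sum_{\ell=k}^N\E[S_\ell]^2\le\E[H_k]^2$ and
  $\E[H_k]\le2/(k-1)$. Hence
  $\sum_k\E[H_k^2]\le\sum_{k\ge2}8/(k-1)^2\le16$.
\end{proof}

The next lemma rests on the known fact that the ARG comes down from
infinity; compare \citet{PS2009}. We include the short argument.

\begin{lemma}[Approximation at every locus]\label{l:cdi}
  Almost surely, $\dGH(\sT^N_u,\sT_u)\to0$ for all $u\in\G$.
\end{lemma}

\begin{proof}
  Take integers $N>m\ge4\lambda$, and let $\sigma$ be the first time when
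  $\cA^N$ has $m$ particles. For $k>m$, the generator of the particle
  count, applied to the function $1/k$, gives
  \[
    \binom k2\Bigl(\frac1{k-1}-\frac1k\Bigr)
    +\lambda k\Bigl(\frac1{k+1}-\frac1k\Bigr)
    =\frac12-\frac\lambda{k+1}\ge\frac14 .
  \]
  Dynkin's formula yields $\E[\sigma]\le4/m$.

  Let $\delta^N_m$ be the least number such that, at every locus, any
  $m+1$ leaves in $[N]$ include two at distance at most $\delta^N_m$. By
  the pigeonhole principle, $\delta^N_m\le2\sigma$. As $N\to\infty$,
  $\delta^N_m$ increases to a limit $\delta_m$ with
  $\E[\delta_m]\le8/m$. So $\inf_m\delta_m=0$ almost surely. On this
  event, take any $u\in\G$ and $\eps>0$, and choose $m$ with
  $\delta_m<\eps$. A maximal set of integers with pairwise
  $r_u$-distances at least $\eps$ has at most $m$ elements, so it lies in
  $[N]$ for large $N$. Since $\N$ is dense in $X_u$, every point of $X_u$
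  is then within distance $\eps$ of $[N]$.
\end{proof}

On the event of Lemma~\ref{l:cdi}, every subdivision satisfies
\[
  \sum_k\dGH(\sT_{u_{k-1}},\sT_{u_k})
  =\lim_{N\to\infty}\sum_k\dGH(\sT^N_{u_{k-1}},\sT^N_{u_k})
  \le\liminf_{N\to\infty}V_N .
\]
By Lemma~\ref{l:GH} and Fatou's lemma, the right side has mean at most
$128\lambda$. This completes the proof of Theorem~\ref{T1}.\qed

\section{Proof of Theorem~\ref{T2}}
We use a version of the coupling of DPP. They estimate its failure
probability by solving a linear system for $n=2$ and taking a union bound.
We use a drift inequality instead.

\subsection{Lineages at two loci}
Take $\G=[0,u]$, so that $\lambda=\rho u$. In a $2n$-ARG, follow the
leaves in $L=[n]$ at locus $0$ and those in $L'=[2n]\setminus L$ at locus
$u$. Let $\xi_t$ be the partition of $[2n]$ according to the particle
occupied at time $t$. Call a block \emph{mixed} if it meets both $L$ and
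$L'$. Then $\xi$ is a finite Markov chain started from singletons. Any two
blocks merge at rate~$1$, and a mixed block $C$ splits into $C\cap L$ and
$C\cap L'$ at rate $\lambda$. We let this chain run for all time. Its
restrictions to $L$ and $L'$ are $n$-coalescents. Let $A_t$ and $B_t$ be
their numbers of blocks, and let $D_t$ be the number of mixed blocks of
$\xi_t$.

\begin{lemma}[Pairs of mixed blocks]\label{l:drift}
  We have
  $\E\bigl[\int_0^\infty D_t(D_t-1)\,dt\bigr]\le2n(n-1)^2/\lambda^2$.
\end{lemma}

\begin{proof}
  Let $Q$ be the generator of $\xi$, and put $f=D(D-1)$ and
  $g=D(A-1)(B-1)$. Mergers of a block inside $L$ with a block inside $L'$
  occur at rate $(A-D)(B-D)$ and raise $D$ by one. Splits occur at rate
  $\lambda D$ and lower $D$ by one. Neither changes $A$ or $B$. The
  remaining transitions increase none of $A,B,D$, and so neither $f$ nor
  $g$. Therefore
  \begin{align*}
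    Qf&\le2D(A-D)(B-D)-2\lambda f\le2g-2\lambda f,\\
    Qg&\le(A-D)(B-D)(A-1)(B-1)-\lambda g\le n(n-1)A(A-1)-\lambda g,
  \end{align*}
  and so $Q(g+\lambda f/2)\le n(n-1)A(A-1)-\lambda^2f$. The function
  $g+\lambda f/2$ is nonnegative and vanishes at $\xi_0$. Dynkin's
  formula and monotone convergence give
  \[
    \lambda^2\,\E\Bigl[\int_0^\infty f(\xi_t)\,dt\Bigr]
    \le n(n-1)\,\E\Bigl[\int_0^\infty A_t(A_t-1)\,dt\Bigr].
  \]
  The last expectation is $\sum_{k=2}^nk(k-1)\E[S_k]=2(n-1)$.
\end{proof}

\subsection{Coupling with independent coalescents}\label{S:coupling}
Let $R,R'$ be the distance matrices of the restrictions of $\xi$ to $L$
and $L'$. By \eqref{eq:moments},
\begin{equation}\label{eq:two}
  \E[\Psi(\sT_0)\Phi(\sT_u)]=\E[\psi(R)\phi(R')]
\end{equation}
for bounded continuous $\psi,\phi$. Each side integrates
$\psi\otimes\phi$ against a probability measure, so the two measures agree
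and \eqref{eq:two} holds for all bounded measurable $\psi,\phi$.

Define a chain $\widehat\xi$ like $\xi$, with one change. Two mixed blocks
$C,C'$ do not merge. Instead, at rate~$1$ they are replaced by the three
blocks
\[
  (C\cup C')\cap L,\qquad C\cap L',\qquad C'\cap L'
\]
(an \emph{$L$-move}), and at rate~$1$ the same happens with $L$ and $L'$
interchanged (an \emph{$L'$-move}). In every state of $\widehat\xi$, each
pair of blocks of either restriction merges at rate~$1$, and no transition
changes both restrictions. So the restrictions are \emph{independent}
$n$-coalescents. Let $\widehat R,\widehat R'$ be their distance matrices.
Using \eqref{eq:two} with $\phi=1$ and with $\psi=1$, we get
\begin{equation}\label{eq:indep}
  \E[\Psi(\sT_0)]\,\E[\Phi(\sT_u)]=\E[\psi(\widehat R)\phi(\widehat R')].
\end{equation}

Let the two chains make the same transitions before the time $\tau$ of the
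first $L$-move or $L'$-move. If this is an $L$-move, $\xi$ merges the two
blocks concerned. If it is an $L'$-move, $\xi$ stays where it is. After
$\tau$ the chains run independently. Both chains then have the correct
rates, and $(R,R')=(\widehat R,\widehat R')$ on $\{\tau=\infty\}$. Before
$\tau$, the two kinds of moves have total rate $D_t(D_t-1)$. So
Lemma~\ref{l:drift} gives
\[
  \P(\tau<\infty)=\E\Bigl[\int_0^\tau D_t(D_t-1)\,dt\Bigr]
  \le\frac{2n(n-1)^2}{\rho^2u^2}.
\]
The right sides of \eqref{eq:two} and \eqref{eq:indep} differ by at most
$2\|\psi\|_\infty\|\phi\|_\infty\P(\tau<\infty)$, and Theorem~\ref{T2}
follows.\qed

\end{document}
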